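\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{conjbbc*}{Block Borel conjecture}
\newtheorem*{conjbc*}{Central part of Burghelea's conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem*{Question}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathrm B}
\newcommand{\G}{\mathcal G}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\DIFF}{\mathrm{Diff}}
\newcommand{\TOPtw}{\widetilde{\mathrm{Top}}}
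\newcommand{\Out}{\mathrm{Out}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}

\keywords{aspherical manifolds, tautological classes, block bundles}
\subjclass[2020]{55R40, 55R60, 57R20}
\title[Tautological classes of aspherical manifolds]{A short proof of the vanishing theorem for tautological classes of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hebestreit, Land, L\"uck and Randal-Williams showed that the rational tautological classes of positive degree vanish on smooth bundles with aspherical fibre and homotopically trivial monodromy, provided the fibre satisfies the block Borel conjecture and the central part of Burghelea's conjecture. We give a short proof, which needs neither a vertical tangent bundle for block bundles nor an Euler class for fibrations. It uses Burghelea's condition for a single central element, and also applies to bundles whose monodromy merely fixes that element.
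\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what is known about the cohomology of classifying spaces of diffeomorphism groups concerns one family of classes. Let $M$ be a closed, oriented, smooth $d$-manifold and let $p\colon E\to B$ be an oriented smooth $M$-bundle, with vertical tangent bundle $T_v(p)$. Fibre integration turns each $c\in H^k(\BSO(d);\Q)$ into a \emph{tautological class}
\[\kappa_c(p)=p_!\big(c(T_v(p))\big)\in H^{k-d}(B;\Q).\]
These classes generate the stable rational cohomology of the moduli spaces of surfaces and of their higher-dimensional analogues \cite{MW,GRW}. For aspherical fibres they often vanish. Bustamante, Farrell and Jiang \cite{BFJ} proved results of this kind under curvature assumptions. Hebestreit, Land, L\"uck and Randal-Williams \cite{HLLRW} then found a general theorem, whose hypotheses are two conjectured properties of a closed aspherical manifold $M$ with fundamental group $\Gamma$.

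\begin{conjbbc*}
The space $\TOPtw(M)$ of block homeomorphisms maps by a weak equivalence to the space $\G(M)$ of homotopy self-equivalences.
\end{conjbbc*}

\begin{conjbc*}
If $g\in\Gamma$ is central, then $H^i(\Gamma/\langle g\rangle;\Q)=0$ for all sufficiently large $i$.
\end{conjbc*}

The second statement, extracted in \cite{HLLRW} from \cite{Burghelea}, says that $\Gamma/\langle g\rangle$ has finite rational cohomological dimension with trivial coefficients. Write $\DIFF_h(M)$ for the group of diffeomorphisms homotopic to the identity.

\begin{maintheorem}[Hebestreit--Land--L\"uck--Randal-Williams]
Let $M$ be a closed, oriented, smooth, aspherical $d$-manifold for which both conjectures hold, and let $p\colon E\to B$ be a smooth $M$-bundle with structure group $\DIFF_h(M)$. Then
\[\kappa_c(p)=0\in H^{k-d}(B;\Q)\]
whenever $c\in H^k(\BSO(d);\Q)$ and $k\neq d$.
\end{maintheorem}

The proof in \cite{HLLRW} begins by defining tautological classes for the universal topological block bundle. This takes a stable vertical tangent bundle, built from the existence and uniqueness theorems for normal microbundles, and a fibrewise Euler class, built in parametrised stable homotopy theory. Both are then compared with their smooth counterparts, and a further argument reduces from the centre of $\Gamma$ to all of its cyclic subgroups. Our purpose is to give a proof without any of these steps. Its one deep input is the topological invariance of rational Pontryagin classes, on which \cite{HLLRW} relies as well.

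\subsection{A central element as a circle action}

One may assume that $B$ is a closed, stably parallelisable manifold, so that the theorem is about characteristic numbers of the manifold $E$. If $\Gamma$ has trivial centre, the block Borel conjecture makes $E$ homeomorphic to $B\times M$ and the result follows quickly. This case is in essence contained in \cite{BFJ}.

Otherwise fix one central element $g\neq1$. The idea is to treat it as a circle action on $E$ without fixed points. The Euler class of $T_v(p)$ is zero, because $g$ moves the diagonal off itself in the fibrewise universal cover. For the Pontryagin classes, we add $g$ to the classifying map of $p$ and so extend $p$ to a fibration
\[U\lra B\times\CP^\infty,\]
whose total space plays the part of the Borel construction. Burghelea's condition says that $U$ has no rational cohomology in high degrees, and so no non-zero class of top degree on $E$ extends over $U$. But the block Borel conjecture lets us approximate $U$ by topological manifolds which contain $E\times\R^{2N}$ as an open subset, and so the Pontryagin classes of $E$ do extend. Hence the Pontryagin numbers of $E$ vanish.

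The model here is the classical localisation argument for circle actions, see e.g.\ \cite{AB}. From \cite{HLLRW} we take the division into two cases, the passage to topological block bundles, and the idea of applying Burghelea's condition to the fibration $\B(\Gamma/\langle g\rangle)\to\CP^\infty$. The savings come from extending the given bundle over $B\times\CP^\infty$, in place of working with a universal block bundle, and from the vanishing of the Euler class.

\subsection{Further vanishing results}

When the centre is non-trivial the argument needs Burghelea's condition only for $g$, and it needs only that the monodromy orbit of $g$ be finite (Theorem~\ref{general}). This has the following consequence for the full group of orientation-preserving diffeomorphisms.

\begin{corollary*}
If $M$ is as in the main theorem and the centre of $\Gamma$ is infinite cyclic, then all tautological classes vanish in $H^*(\B\DIFF^+(M);\Q)$.
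\end{corollary*}

The paper \cite{HLLRW} also contains refinements of its main theorem to block bundles and to other coefficient rings, which we do not address.

\subsection*{Organisation of the paper}

Section~\ref{sec:block} draws two consequences from the block Borel conjecture, and Section~\ref{sec:euler} deals with the Euler class. The main theorem is proved in Section~\ref{sec:vanishing}. The extension to more general monodromy is in Section~\ref{sec:more}.

\section{Block bundles with rigid fibre}\label{sec:block}

In this section $M$ is assumed to satisfy the block Borel conjecture. We show how to trivialise and to extend block bundles with fibre $M$. The arguments are standard obstruction theory, and we give them in full so that no classification of block bundles is needed.

\subsection{Notation and conventions}

Throughout the paper $M$ is a closed, connected, oriented, smooth, aspherical manifold of dimension $d\geq 1$; for $d=0$ there is nothing to prove. Its fundamental group $\Gamma$ is torsion-free, and $C(\Gamma)$ denotes the centre. Cohomology is rational unless stated otherwise, fibrations are Hurewicz fibrations, and $\pr$ is the projection from a product to its factor $M$.

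\begin{Def}
A \emph{block bundle} over a finite simplicial complex $L$ is a compact Hausdorff space $Y$ covered by closed subspaces $Y_\sigma$, the \emph{blocks}, one for each simplex $\sigma$ of $L$, such that
\begin{enumerate}[(i)]
\item $Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$, where $Y_\emptyset=\emptyset$, and
\item for each $\sigma$ there is a homeomorphism $Y_\sigma\to\sigma\times M$ carrying $Y_\tau$ onto $\tau\times M$ for every face $\tau\subset\sigma$.
\end{enumerate}
For a subcomplex $S\subset L$ we write $Y_S$ for the union of the blocks over $S$. A \emph{block homeomorphism} between block bundles over $L$ is a homeomorphism carrying each block onto the corresponding block.
\end{Def}

An $M$-fibre bundle over $L$, such as $L\times M$, is a block bundle whose blocks are the preimages of the simplices.

\subsection{Block homeomorphisms}

The block homeomorphisms of $\Delta^j\times M$ are the $j$-simplices of a semi-simplicial set, whose realisation is $\TOPtw(M)$. (The additional collar condition imposed in \cite{HLLRW} does not change the homotopy type.) On the simplex $h$, the map $\TOPtw(M)\to\G(M)$ is the adjoint $\Delta^j\to\G(M)$ of $\pr\circ h$. The conjecture therefore has the following concrete meaning.

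\begin{Lemma}\label{simplex}
Let $j\geq0$, let $h$ be a block homeomorphism of $\partial\Delta^j\times M$, and let $\varphi\colon\Delta^j\times M\to M$ be a homotopy equivalence extending $\pr\circ h$. Then $h$ extends to a block homeomorphism $H$ of $\Delta^j\times M$ with $\pr\circ H\simeq\varphi$ relative to $\partial\Delta^j\times M$.
\end{Lemma}

\begin{proof}
The semi-simplicial set above is Kan. Indeed, for a horn $\Lambda\subset\Delta^i$ identify $(\Delta^i,\Lambda)$ with $(\Lambda\times[0,1],\Lambda\times0)$, and extend a block homeomorphism of $\Lambda\times M$ by taking its product with $[0,1]$. The extension preserves $\partial\Delta^i\times M$ and $\Lambda\times M$, hence also the closure of their difference, which is the block over the missing face.

Now $h$ is a semi-simplicial map $\partial\Delta^j\to\TOPtw(M)$, and $\varphi$ extends its image in $\G(M)$ over $\Delta^j$. As $\TOPtw(M)\to\G(M)$ is a weak equivalence, this extension lifts to $\TOPtw(M)$ up to homotopy relative to $\partial\Delta^j$. A continuous map into the realisation of a Kan semi-simplicial set which is semi-simplicial on a subcomplex is homotopic, relative to that subcomplex, to a semi-simplicial map \cite[Theorem 5.3]{RS}. So the lift may be taken to be a $j$-simplex $H$.
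\end{proof}

\subsection{Trivialising and extending block bundles}

\begin{Lemma}\label{trivialise}
Let $Y$ be a block bundle over $L$ and let $\varphi\colon Y\to M$ be a map which is a homotopy equivalence on each block. Then there is a block homeomorphism $h\colon Y\to L\times M$ with $\pr\circ h\simeq\varphi$.
\end{Lemma}

\begin{proof}
We use induction on the number of simplices. Let $L'$ be obtained from $L$ by removing a maximal simplex $\sigma$, and suppose $h$ has been found over $L'$. The space $Y$ is obtained from $Y_{L'}$ by attaching $Y_\sigma\cong\sigma\times M$ along $\partial\sigma\times M$. By homotopy extension we may thus assume that $\varphi=\pr\circ h$ on $Y_{L'}$. Lemma~\ref{simplex} now extends $h$ over $\sigma$.
\end{proof}

For a fibration $U\to V$ and $S\subset V$, let $U_S$ denote the preimage of $S$.

\begin{Prop}\label{extend}
Let $V$ be a closed triangulated manifold and $U\to V$ a fibration whose fibres are homotopy equivalent to $M$. Let $X$ be a block bundle over a subcomplex $W\subset V$, and let $f\colon X\to U$ restrict to a homotopy equivalence $X_\sigma\to U_\sigma$ for each simplex $\sigma$ of $W$. Then $X$ is contained in a closed topological manifold $Y$ of dimension $\dim V+d$ such that $f$ extends to a homotopy equivalence $Y\to U$.
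\end{Prop}

\begin{proof}
We first extend $(X,f)$ to a pair $(Y,f)$ of the same kind over $V$, adding simplices in order of dimension. Suppose that $(Y,f)$ is defined over $\partial\sigma$, and choose a homotopy equivalence $\rho\colon U_\sigma\to M$ with homotopy inverse $\bar\rho$. For each face $\tau\subset\sigma$ the inclusion $U_\tau\subset U_\sigma$ is a homotopy equivalence. So Lemma~\ref{trivialise} applies to $\rho f\colon Y_{\partial\sigma}\to M$ and gives a block homeomorphism $h\colon Y_{\partial\sigma}\to\partial\sigma\times M$ with $\pr\circ h\simeq\rho f$. Attach the new block $\sigma\times M$ along $h^{-1}$. Since
\[fh^{-1}\simeq\bar\rho\circ\pr\colon\partial\sigma\times M\lra U_\sigma,\]
the map $fh^{-1}$ extends to a map $\sigma\times M\to U_\sigma$ which is homotopic to $\bar\rho\circ\pr$, and hence is a homotopy equivalence.

For subcomplexes $S'\subset S$ of $V$, the inclusion $Y_{S'}\subset Y_S$ is a closed cofibration. So is $U_{S'}\subset U_S$, being the pullback of a closed cofibration along a fibration \cite[Theorem 12]{Strom}. By the gluing lemma and induction on the number of simplices, every $f\colon Y_S\to U_S$ is a homotopy equivalence. In particular $f\colon Y\to U$ is one.

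It remains to see that $Y$ is a manifold. Given a vertex $v$, let $S$ be its closed star and $R$ the subcomplex of simplices not containing $v$. As $S$ is contractible there is a homotopy equivalence $\rho\colon U_S\to M$, and Lemma~\ref{trivialise} applied to $\rho f$ gives a block homeomorphism $Y_S\cong S\times M$. This identifies the open set $Y\setminus Y_R$ with the manifold $(V\setminus R)\times M$. As $v$ varies these open sets cover $Y$.
\end{proof}

\section{The Euler class of a bundle with aspherical fibre}\label{sec:euler}

Here $p\colon E\to B$ is an oriented smooth $M$-bundle over a closed, oriented, smooth manifold. Neither conjecture is assumed. Both lemmas below rest on the fact that $T_v(p)$ is the normal bundle of the diagonal $\Delta\colon E\to E\times_BE$.

\subsection{Homotopy invariance}

The first lemma is known; see the appendix of \cite{BFJ} and \cite[Section 2]{RW}.

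\begin{Lemma}\label{eulerinv}
If $p'\colon E'\to B$ is a second such bundle and $\Phi\colon E\to E'$ is an orientation-preserving fibre homotopy equivalence, then $e(T_v(p))=\Phi^*e(T_v(p'))$.
\end{Lemma}

\begin{proof}
We have $e(T_v(p))=\Delta^*\delta$, where $\delta$ is Poincar\'e dual to $\Delta_*[E]$ in $E\times_BE$, and likewise for $p'$. The map $\Psi=\Phi\times_B\Phi$ is an orientation-preserving homotopy equivalence of closed manifolds, and $\Psi\Delta=\Delta'\Phi$. Hence $\Psi_*\Delta_*[E]=\Delta'_*[E']$, so $\delta=\Psi^*\delta'$ and $\Delta^*\delta=\Phi^*(\Delta')^*\delta'$.
\end{proof}

\subsection{A fibrewise form of Gottlieb's theorem}

A central element $g\in\Gamma$ determines an element $g_x\in\pi_1(M,x)$ for every $x\in M$, independently of the choice of a path to the base point. In particular diffeomorphisms act on $C(\Gamma)$. Let $\DIFF^+(M;g)$ be the group of orientation-preserving diffeomorphisms which fix $g$. It contains $\DIFF_h(M)$.

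\begin{Lemma}\label{eulerzero}
If $p$ has structure group $\DIFF^+(M;g)$ for a central element $g\neq1$, then
\[e(T_v(p))=0\in H^d(E;\Z).\]
\end{Lemma}

\begin{proof}
Let $P(M)$ be the space of homotopy classes of paths in $M$ relative to their end points, a covering space of $M\times M$. The starting point defines a bundle $P(M)\to M$ whose fibre is the contractible universal cover of $M$. It has the two disjoint sections $x\mapsto1_x$ and $x\mapsto g_x$, both equivariant for $\DIFF^+(M;g)$.

Passing to associated bundles over $B$, we obtain a covering space $P\to E\times_BE$ such that $P\to E$ is a bundle with contractible fibre and two disjoint sections $s_1$ and $s_g$. The section $s_1$ lifts $\Delta$, so its normal bundle is $T_v(p)$. The Thom class of this normal bundle gives a class $u\in H^d(P;\Z)$ which vanishes on $P\setminus s_1(E)$ and satisfies $s_1^*u=e(T_v(p))$. Since the fibre is contractible, $s_1$ and $s_g$ are homotopic. Thus $s_1^*u=s_g^*u=0$.
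\end{proof}

When $B$ is a point this is Gottlieb's theorem \cite[Corollary IV.3]{Gottlieb} that $\chi(M)=0$. Fibrewise universal covers also appear in \cite[Section 2]{BFJ}, as a model for the vertical tangent bundle in non-positive curvature.

\section{Vanishing of tautological classes}\label{sec:vanishing}

We now prove the main theorem. After recalling three classical results, we treat separately the cases of trivial and of non-trivial centre.

\subsection{Classical input}\label{classical}

\begin{enumerate}[(a)]
\item \emph{Pontryagin classes} \cite{Novikov,KS}. Every topological manifold $Y$ has classes $p_i(Y)\in H^{4i}(Y;\Q)$. They are natural for open embeddings, and are the usual Pontryagin classes when $Y$ is smooth.

\item \emph{Framed bordism} \cite{Serre}. The rational homology of any space is spanned by the images of fundamental classes of closed, connected, stably parallelisable smooth manifolds. This is Serre's isomorphism between rational stable homotopy and rational homology, read through the Pontryagin--Thom construction.

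\item \emph{Fibrations with aspherical fibre} \cite{Stasheff}, \cite[Section III]{Gottlieb}. Fibrations over a CW complex with fibres homotopy equivalent to $M$ are classified, up to fibre homotopy equivalence, by homotopy classes of maps to $\B\G(M)$. This space has $\pi_1=\Out(\Gamma)$ and $\pi_i=0$ for $i\geq3$. The connecting homomorphism of the universal fibration identifies its $\pi_2$ with $C(\Gamma)\subset\Gamma$, compatibly with the actions of $\Out(\Gamma)$.
\end{enumerate}

Let $\G_0(M)$ be the identity component of $\G(M)$. Since $\DIFF_h(M)\subset\G_0(M)$, the fibration underlying a bundle with structure group $\DIFF_h(M)$ is classified by a map
\[\beta\colon B\lra\B\G_0(M)\simeq K(C(\Gamma),2).\]

\subsection{Trivial centre}

The following is a form of \cite[Corollary G.1]{BFJ}.

\begin{Prop}\label{centreless}
Suppose that $M$ satisfies the block Borel conjecture and that $C(\Gamma)$ is trivial. Let $p\colon E\to B$ be a smooth $M$-bundle with structure group $\DIFF_h(M)$ over a closed, stably parallelisable manifold. Then $c(T_v(p))=0$ for all $c\in H^k(\BSO(d))$ with $k>d$.
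\end{Prop}

\begin{proof}
The map $\beta$ is nullhomotopic, so there is an orientation-preserving fibre homotopy equivalence $(p,\varphi)\colon E\to B\times M$. By Lemma~\ref{eulerinv} we have $e(T_v(p))=\varphi^*e(TM)$. After triangulating $B$, Lemma~\ref{trivialise} gives a homeomorphism $h\colon E\to B\times M$ with $\pr\circ h\simeq\varphi$. As $TB$ is stably trivial, \ref{classical}(a) yields
\[p_i(T_v(p))=p_i(E)=h^*p_i(B\times M)=\varphi^*p_i(TM).\]
The Euler and Pontryagin classes generate $H^*(\BSO(d))$. Hence $c(T_v(p))=\varphi^*c(TM)$, and $c(TM)$ lies in $H^k(M)=0$.
\end{proof}

\subsection{Non-trivial centre}\label{sec:centre}

In this subsection $g\neq1$ is a central element such that $H^*(\Gamma/\langle g\rangle)$ vanishes in high degrees, and $p\colon E\to B$ is a smooth $M$-bundle with structure group $\DIFF_h(M)$ over a closed, connected, oriented, smooth manifold. Put $k=\dim E$.

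Let $\gamma\colon\CP^\infty=K(\Z,2)\to K(C(\Gamma),2)$ be induced by $1\mapsto g$. Using the addition on $K(C(\Gamma),2)$, define
\begin{equation}\label{twist}
F\colon B\times\CP^\infty\lra K(C(\Gamma),2)\lra\B\G(M),\qquad F(b,z)=\beta(b)+\gamma(z),
\end{equation}
and let $U\to B\times\CP^\infty$ be the fibration classified by $F$. We shall only use that $F$ restricts to $\beta$ and $\gamma$ on the two factors, up to homotopy. In particular the restriction of $U$ to each $B\times\{z\}$ is fibre homotopy equivalent to $p$, so the fibre of $U\to\CP^\infty$ is homotopy equivalent to $E$.

\begin{Lemma}\label{top}
Restriction to a fibre of $U\to\CP^\infty$ is the zero map $H^k(U)\to H^k(E)$.
\end{Lemma}

\begin{proof}
Let $Z$ be a fibre of the other projection, $U\to B$. It is the total space of the fibration over $\CP^\infty$ classified by $\gamma$, whose connecting homomorphism $\Z=\pi_2(\CP^\infty)\to\Gamma$ sends a generator to $g$. As $g$ has infinite order, the exact sequence of homotopy groups shows that $Z$ is a $K(\Gamma/\langle g\rangle,1)$. So $H^*(Z)$ vanishes in high degrees. Since $B$ is finite-dimensional, the Serre spectral sequence of $U\to B$ shows that $H^*(U)$ does too.

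Now consider the Serre spectral sequence of $U\to\CP^\infty$, with $E_2=\Q[t]\otimes H^*(E)$. Suppose that $0\neq x\in H^k(E)$ extends over $U$. Then every $t^a\otimes x$ is a permanent cycle. It is not a boundary, because it lies in the top row. Hence $H^{k+2a}(U)\neq0$ for all $a\geq0$, a contradiction.
\end{proof}

\begin{Prop}\label{numbers}
If in addition $M$ satisfies the block Borel conjecture, then all Pontryagin numbers of $E$ vanish.
\end{Prop}

\begin{proof}
Choose $N$ with $2N\geq k$. Triangulate $B$ and $\CP^N$, let $D\subset\CP^N$ be a top-dimensional simplex, and let $z$ be a point in its interior. A product triangulation of $V=B\times\CP^N$ has $W=B\times D$ as a subcomplex. As $D$ is contractible, there is a fibre homotopy equivalence $f\colon E\times D\to U_W$ over $W$. Proposition~\ref{extend} extends it to a homotopy equivalence $Y\to U_V$, where $Y\supset E\times D$ is a closed topological manifold of dimension $k+2N$. The composite
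\[E\times\{z\}\lra Y\overset{\simeq}{\lra}U_V\lra U\]
is a homotopy equivalence onto the fibre of $U\to\CP^\infty$ over $z$.

By invariance of domain $E\times\operatorname{int}D\cong E\times\R^{2N}$ is open in $Y$, so $p_i(Y)$ restricts to $p_i(E)$ by \ref{classical}(a). Thus any polynomial $x\in H^k(E)$ in the Pontryagin classes of $E$ extends over $Y$. The pair $(U,U_V)$ is $(2N+1)$-connected because $(\CP^\infty,\CP^N)$ is, so $H^k(U)\to H^k(Y)$ is an isomorphism. Therefore $x$ extends over $U$, and $x=0$ by Lemma~\ref{top}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

For $k<d$ the group $H^{k-d}(B)$ is zero, so let $k>d$. We may assume that $c$ is a monomial in the Euler and Pontryagin classes. Rational cohomology is dual to rational homology, and $\kappa_c$ is natural under pullback. By \ref{classical}(b) it therefore suffices to show that $\langle\kappa_c(p),[B]\rangle=0$ when $B$ is a closed, connected, stably parallelisable manifold of dimension $k-d$. Over such a base the transition functions may be taken to be smooth. Then $E$ is a closed, oriented, smooth $k$-manifold with $p_i(T_v(p))=p_i(E)$, and
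\begin{equation}\label{number}
\langle\kappa_c(p),[B]\rangle=\langle c(T_v(p)),[E]\rangle.
\end{equation}

If $C(\Gamma)$ is trivial, this number is zero by Proposition~\ref{centreless}. Otherwise choose any central $g\neq1$. If the Euler class occurs in $c$, then \eqref{number} is zero by Lemma~\ref{eulerzero}. If it does not, then \eqref{number} is a Pontryagin number of $E$, and is zero by Proposition~\ref{numbers}. \qed

\section{Extensions and questions}\label{sec:more}

We finish by recording what else the argument gives, and where it stops.

\subsection{More general monodromy}

\begin{Thm}\label{general}
Suppose that $M$ satisfies the block Borel conjecture, and that $g\neq1$ is a central element with $H^i(\Gamma/\langle g\rangle;\Q)=0$ for all large $i$. Let $p\colon E\to B$ be an oriented smooth $M$-bundle over a path-connected space, such that the orbit of $g$ under the monodromy action of $\pi_1(B)$ on $C(\Gamma)$ is finite. Then $\kappa_c(p)=0$ for all $c\in H^*(\BSO(d);\Q)$, including those of degree $d$.
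\end{Thm}

\begin{proof}
As in Section~\ref{sec:proof}, it is enough to show that \eqref{number} vanishes when $B$ is a closed, connected, stably parallelisable manifold, possibly a point. Passing to a finite cover of $B$ multiplies this number by the degree, so we may assume that the structure group is $\DIFF^+(M;g)$. Then Lemma~\ref{eulerzero} applies.

Section~\ref{sec:centre} used the structure group only to construct the map \eqref{twist}. So it remains to extend
\[\beta\vee\gamma\colon B\vee\CP^\infty\lra\B\G(M)\]
over $B\times\CP^\infty$, where $\beta$ classifies the fibration underlying $p$. For this we may replace $B$ by a homotopy equivalent CW complex with one vertex. The cells of the product which are not in the wedge have dimension at least $3$. Those of dimension $3$ are attached along Whitehead products of an element $\alpha\in\pi_1(B)$ with the generator of $\pi_2(\CP^\infty)$. Such a product maps to $\pm(\alpha\cdot g-g)=0$ in $\pi_2(\B\G(M))=C(\Gamma)$, written additively. There are no further obstructions, as $\pi_i(\B\G(M))=0$ for $i\geq3$.
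\end{proof}

\begin{Cor}
If $M$ satisfies both conjectures and $C(\Gamma)\cong\Z$, then all tautological classes vanish in $H^*(\B\DIFF^+(M);\Q)$.
\end{Cor}

\begin{proof}
The orbit of a generator $g$ is contained in $\{g,g^{-1}\}$.
\end{proof}

For infinite cyclic centre, and under the two conjectures, this gives a positive answer to the analogue of \cite[Question 5]{HLLRW} for smooth bundles and rational coefficients.

\subsection{An open question}

It was conjectured in \cite{HLLRW} that, for homotopically trivial monodromy, a non-trivial centre alone forces tautological classes to vanish with any coefficients. Bustamante \cite{Bustamante} has disproved this with $\mathbb F_2$-coefficients. In his examples the mod $2$ analogue of Burghelea's condition fails. In the rational argument above, that condition enters only through Lemma~\ref{top}, which suggests the following special case of the rational conjecture.

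\begin{Question}
Does Proposition~\ref{numbers} hold without any assumption on $H^*(\Gamma/\langle g\rangle;\Q)$?
\end{Question}

\end{document}
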